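\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\load}{\mathrm{load}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Pooling Intervals and a Tight $3/2$-Approximation\\ for the Busy Time Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the busy time problem, jobs with fixed time intervals and arbitrary sizes are assigned to machines of unit capacity, so as to minimize the total time for which machines are in use. We give a deterministic polynomial time $3/2$-approximation. No smaller ratio is possible unless $\mathrm{P}=\mathrm{NP}$. The best earlier ratios known to us are $4$ for arbitrary sizes and $2$ for equal sizes. Our main tool replaces a family of weighted intervals by pools of nearly identical intervals, with only a constant number of pools present at any time. It is obtained by peeling off covers along level curves, following Gibson and Varadarajan.
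\end{abstract}

\section{Introduction}
\label{sec:intro}

Let us say that a machine is {\em busy} whenever it runs at least one job. Suppose that every job occupies a prescribed interval of time and a prescribed fraction of one machine, and that we pay for a machine exactly while it is busy. Finding the cheapest assignment of jobs to machines is the {\em busy time} problem, also called offline dynamic bin packing with minimum usage time. If all the intervals coincide, this is bin packing, for which the best possible approximation ratio is $3/2$ \cite{sl94}. It has been open how closely this ratio can be approached when the intervals are arbitrary.

The case of equal sizes arose first, in the design of optical networks. Winkler and Zhang \cite{wz03} proved that it is NP-hard. Alicherry and Bhatia \cite{ab03} and Kumar and Rudra \cite{kr05} gave $2$-approximations. Flammini et al.\ \cite{f10} studied it as a scheduling problem, and Chang, Khuller and Mukherjee \cite{ckm17} connected the two lines of work. We know of no improvement on the factor $2$ since 2003.

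For arbitrary sizes, Khandekar et al.\ \cite{ksst10} obtained a $5$-approximation, which Ren and Tang \cite{rt16} improved to a $4$-approximation. Buchbinder et al.\ \cite{b21} used harmonic size classes to get better asymptotic guarantees, which apply when the average load is large. To our knowledge, $4$ is the best ratio that has been proved for all instances.

\subsection{Busy Time}

The input is a set $J$ of $n$ jobs. Job $j$ has a half-open time interval $I_j$ and a size $s_j\in(0,1]$. The endpoints of the intervals divide time into {\em slots} $1,\ldots,m$, where $m<2n$, and from now on an interval is a set of consecutive slots. Slot $t$ has a length $\lambda_t$. For a function $f$ on the slots we write $\int f=\sum_t\lambda_tf(t)$. For a set $Q$ of jobs, $\len(Q)$ is the length of the union of their intervals.

We regard a job as an interval weighted by its size. An interval is {\em live} at the slots it contains. For a family $X$ of intervals with positive weights, $\load_X(t)$ is the total weight of the members live at $t$, and $\load(X)=\max_t\load_X(t)$. We abbreviate $\load_J(t)$ to $L(t)$.

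A {\em schedule} is a partition of $J$ into sets of load at most $1$, called {\em machines}. Its {\em busy count} $k(t)$ is the number of machines that have a job live at $t$, and its {\em cost} is $\int k$. Note that $k(t)\ge L(t)$. The least cost of a schedule is denoted by $OPT$.

\subsection{Our Contributions}

We determine the approximability of the problem.

\begin{theorem}
\label{thm:main}
There is a deterministic polynomial time algorithm that computes, for any instance of the busy time problem, a schedule of cost at most $\frac32\,OPT$.
\end{theorem}

The matching lower bound is the one for bin packing. If all jobs share one interval of unit length and their sizes sum to $2$, then $OPT=2$ if the sizes can be split into two equal halves, and $OPT\ge3$ otherwise. For equal sizes, Theorem~\ref{thm:main} improves the factor $2$, but we do not claim that $3/2$ is optimal in that special case. The constants in our running time are very large.

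\paragraph{Pooling Intervals.}
Suppose that we divide each member of a weighted family $X$ into disjoint subintervals, called its {\em pieces}, each of which inherits its weight. A {\em pool} is a set $P$ of pieces with a common slot. Its weight $w(P)$ is the total weight of its pieces, $\core(P)$ is their intersection, and $\hull(P)$ is their union. Since the pieces of one interval are disjoint,
\begin{equation}
\label{eq:core}
\sum_{P:\,t\in\core(P)}w(P)\le\load_X(t)
\end{equation}
holds for every partition of the pieces into pools.

\begin{theorem}
\label{thm:pool}
For every $\delta\in(0,1)$ there is an integer $C=C(\delta)\geq 1$ with the following property. Let $X$ be a family of intervals with weights at most $\wmax$ and $\load(X)\le B$. In polynomial time we can divide the members of $X$ into pieces, and partition the pieces into pools, so that:
\begin{itemize}
\item[(a)] Every slot lies in the hulls of at most $C$ pools.
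\item[(b)] For every slot $t$, the pools with $t\in\hull(P)\setminus\core(P)$ have total weight at most $\delta B$.
\item[(c)] The undivided intervals of $X$ can be partitioned, in polynomial time, into a family $X_0$ and one family $X_P$ for each pool $P$. The members of $X_P$ lie in $\hull(P)$, and
\[\load(X_P)\le w(P)+\wmax,\qquad \load(X_0)\le\delta B+\wmax.\]
\end{itemize}
\end{theorem}

Thus the cores form a relaxation of $X$, the hulls have room for nearly all of $X$, and the two differ little.

The proof rests on the idea with which Gibson and Varadarajan \cite{gv09} decompose coverings and schedule sensors. They work along the level curves of wedges, a notion they take from Aloupis et al.\ \cite{a10}, and repeatedly extract covers of bounded overlap, always taking a range before the ranges it contains. We do the same with intervals viewed as points. The containment order is what lets an interval of a later layer move into the room left by earlier layers.

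The closest earlier statement we know is the boxing theorem of Buchsbaum et al.\ \cite{bkkrt04}, which packs intervals into boxes with a small increase in load. It corresponds to the hulls. We also need the cores, because we compare with $OPT$ and not only with the load. The way we group pieces is a form of linear grouping \cite{fl81}.

\paragraph{Few Machines.}
Where the load is bounded, we optimize over the cores by dynamic programming. Passing back to the real jobs leaves a remainder that fits on one extra machine. We arrange that this machine is charged only to times at which the optimum already uses two. This step is the source of the ratio $3/2$.

\paragraph{Many Machines.}
Where the load is large, we obtain a ratio below $3/2$. We use the round-and-approximate method of Bansal, Caprara and Sviridenko \cite{bcs09}, together with the harmonic size classes of Lee and Lee \cite{ll85} and the pairing of two size ranges from their Refined Harmonic algorithm. Pooling makes these bin packing ideas applicable to jobs with different intervals. Admitting randomly assigned jobs in order of their start times is an idea of Calinescu et al.\ \cite{cckr11}. The linear program we need is solved with the approximation scheme of Grandoni, M\"omke and Wiese \cite{gmw22}.

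\paragraph{Organization of the Paper.}
Section~\ref{sec:prelims} collects some facts about intervals and describes one peeling step. Section~\ref{sec:pool} proves Theorem~\ref{thm:pool}. Section~\ref{sec:few} handles bounded load. Section~\ref{sec:many} handles large load and then derives Theorem~\ref{thm:main}. One case analysis is left to the appendix.

\section{Pooling Intervals: Preliminaries}
\label{sec:prelims}

In this section $X$ is a family of intervals with weights at most $\wmax$. All the constructions take polynomial time.

\paragraph{Covers of Bounded Overlap.}
The first two observations are weighted forms of the fact, used in \cite{gv09}, that a non-redundant cover by intervals covers no point more than twice.

\begin{observation}
\label{obs:two}
If every member of $X$ contains a slot $t$ with $\load_X(t)\le a$, then $\load(X)\le2a$.
\end{observation}

\begin{proof}
A member live at $t'$ contains the nearest such slot at or before $t'$, or the nearest such slot at or after $t'$.
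\end{proof}

\begin{observation}
\label{obs:trim}
Suppose that $\load_X(t)\le c(t)+E$ for all $t$, where $c(t)\ge0$ and $E\ge0$. We can find $D\subseteq X$ such that $\load(D)\le2(E+\wmax)$ and $\load_{X\setminus D}(t)\le c(t)$ for all $t$.
\end{observation}

\begin{proof}
Let $D$ be inclusion-minimal subject to the second requirement. Every member of $D$ then contains a slot $t$ with $\load_{X\setminus D}(t)>c(t)-\wmax$. At this slot $\load_D(t)\le E+\wmax$, so Observation~\ref{obs:two} applies to $D$.
\end{proof}

\paragraph{Splitting a Family.}
A family of intervals is easy to distribute among parts whose capacities do not vary with time.

\begin{observation}
\label{obs:split}
Let $c_1,\ldots,c_r$ be real numbers, possibly negative, with $\load(X)\le\sum_ic_i$. We can partition $X$ into $X_1,\ldots,X_r$ so that every nonempty $X_i$ has load at most $c_i+\wmax$.
\end{observation}

\begin{proof}
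Go through the intervals in order of their first slots. At the first slot of the current interval, the intervals already placed have load less than $\sum_ic_i$. Hence some $X_i$ has load less than $c_i$ there, and therefore at all later slots too. Add the interval to this $X_i$.
\end{proof}

\begin{observation}
\label{obs:crude}
Let $X$ be a set of jobs.
(a) If $\load(X)\le B$ for an integer $B$, then $X$ can be scheduled on $4B$ machines.
(b) $X$ has a schedule of cost at most $8\,\len(X)+32\int\load_X$.
\end{observation}

\begin{proof}
(a) Fewer than $2B$ jobs of size above $1/2$ are live at any slot, so interval graph coloring places these jobs on $2B$ machines. For the other jobs, use Observation~\ref{obs:split} with $2B$ parts and $c_i=1/2$.

(b) Give a job the least index $h\ge0$ such that $\load_X(t)\le2^h$ at one of its slots. By Observation~\ref{obs:two} and part (a), the jobs of index $h$ fit on $2^{h+3}$ machines. For $h\ge1$, these machines are busy only where $\load_X(t)>2^{h-1}$. Summing over $h$, the busy count is at most $8+32\,\load_X(t)$, and it is zero where no job is live.
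\end{proof}

\subsection{Simple Algorithm for One Cell}
\label{sec:cell}

Fix $\gamma>0$ and an interval $Z$, which we call a {\em cell}. Let $X(Z)$ consist of the members of $X$ contained in $Z$. Represent the interval with first slot $x$ and last slot $y$ by the point $(x,y)$. The members of $X(Z)$ containing two slots $p\le q$ are then the points in the wedge $\{x\le p,\ y\ge q\}$. The {\em level curve} separates the apexes $(p,q)$ whose wedges have weight more than $\gamma$ from the other apexes. We walk back and forth between the diagonal and this curve.

Precisely, the procedure $\mbox{computeCuts}(Z,p_0)$ starts from a given slot $p_0\in Z$. Having found $p_i$ with $i\ge0$, it lets $p_{i+1}$ be the first slot of $Z$ after $p_i$ such that the members of $X(Z)$ containing both $p_i$ and $p_{i+1}$ weigh at most $\gamma$. It stops when there is no such slot. It finds $p_{-1},p_{-2},\ldots$ in the same way, moving left from $p_0$.

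The slots $p_i$ are the {\em cuts}, and the maximal intervals of $Z$ that contain no cut are the {\em children} of $Z$. A member of $X(Z)$ is {\em short} if it contains exactly one cut, and {\em long} if it contains at least two. Each of the other members lies in a child.

\begin{observation}
\label{obs:cell}
Let $Z'$ be any child of $Z$.
\begin{itemize}
\item[(a)] The short and long members of $X(Z)$ that contain $Z'$ weigh more than $\gamma$ in total.
\item[(b)] The long members that meet $Z'$ without containing it weigh at most $2\gamma$.
\end{itemize}
Moreover, the long members of $X(Z)$ have load at most $3\gamma$.
\end{observation}

\begin{proof}
For (a), assume by symmetry that $Z'$ begins just after $p_i$, where $i\ge0$. The last slot of $Z'$ was not chosen as $p_{i+1}$, so the members containing both it and $p_i$ weigh more than $\gamma$.

The members containing a given pair of consecutive cuts weigh at most $\gamma$. A member as in (b) contains the two nearest cuts to the left of $Z'$ or the two nearest cuts to its right, which proves (b).

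Finally, a long member live at a slot $t$ with $p_i\le t<p_{i+1}$ contains one of the pairs $(p_{i-1},p_i)$, $(p_i,p_{i+1})$, $(p_{i+1},p_{i+2})$. If there is no such $i$, it contains the extreme pair of cuts on the side of $t$.
\end{proof}

\section{Pooling Intervals: Algorithm}
\label{sec:pool}

We now prove Theorem~\ref{thm:pool}. Put $\gamma=\delta B/7$ and $R=\lceil7/\delta\rceil$. Algorithm~\ref{alg:cuts} applies $\mbox{computeCuts}$ in phases. An interval {\em belongs} to the first phase in which it contains a cut, and it is called short or long according to its status in that phase.

One more notion is needed to specify the algorithm. Let $Z$ be a cell of some phase. A long interval of an earlier phase is an {\em intruder} of $Z$ if it meets $Z$ without containing it. An intruder contains an earlier cut, which lies outside $Z$, so it covers a proper prefix or a proper suffix of $Z$. Its end slot inside $Z$ is its {\em tip}. Let $e(Z)$ be the total weight of the intruders of $Z$.

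\begin{algorithm}[ht]
\caption{}
\label{alg:cuts}
\begin{algorithmic}[1]
\STATE The only cell of phase $1$ is $\{1,\ldots,m\}$.
\FOR{$r=1,\ldots,R$}
\FOR{each cell $Z$ of phase $r$}
\STATE Choose $p_0\in Z$ so that the intruders with tips strictly left of $p_0$ weigh at most $e(Z)/2$, and so do those with tips strictly right of $p_0$.
\STATE Run $\mbox{computeCuts}(Z,p_0)$. The children of $Z$ become cells of phase $r+1$.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:phases}
Every member of $X$ belongs to one of the $R$ phases, and $e(Z)\le4\gamma$ for every cell $Z$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:cell}(a), a slot in a cell of phase $R+1$ would be covered with weight more than $\gamma$ by the intervals of each of the $R$ phases. This is impossible, as $R\gamma\ge B$. So every slot becomes a cut, which proves the first claim.

The first cell has no intruders. Let $Z'$ be a child of $Z$. The intruders of $Z'$ that come from $X(Z)$ weigh at most $2\gamma$, by Observation~\ref{obs:cell}(b). Every other intruder of $Z'$ is an intruder of $Z$ with its tip in $Z'$. Since $Z'$ lies on one side of $p_0$, we get $e(Z')\le e(Z)/2+2\gamma$. The second claim follows by induction.
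\end{proof}

\paragraph{Pieces.}
A short interval is a single piece. A long interval is divided just before each cut of its own phase that it contains, except the first such cut. Every piece thus contains exactly one cut of its phase, called its {\em anchor}. If a long interval contains a cell of a later phase, then one of its pieces contains that cell.

A {\em group} consists of all pieces of short intervals with a given anchor, or of all pieces of long intervals with a given anchor. A group weighs at most $B$. The anchor of a piece of phase $r$ that is live at $t$ is the nearest cut of phase $r$ at or before $t$, or the nearest one at or after $t$. Hence at most $4R$ groups have a piece live at any one slot.

\paragraph{Pools.}
Let $\theta=\delta B/(4R)$. Sort the pieces of a group by their first slots. Divide the sorted list greedily into {\em left blocks}, each of which is a single piece or has weight at most $\theta$. Two consecutive blocks together weigh more than $\theta$, so there are at most $2B/\theta+1$ blocks. Form {\em right blocks} in the same way after sorting by last slots. The pools of the group are the nonempty intersections of a left block with a right block. Property (a) of Theorem~\ref{thm:pool} holds with $C=4R\lceil8R/\delta+1\rceil^2$.

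For property (b), fix a slot $t$ and a group. The anchor lies in the cores of all pools of the group, so assume by symmetry that $t$ is to the left of the anchor. If $t\in\hull(P)\setminus\core(P)$, then $P$ has a piece that starts at or before $t$ and a piece that starts after $t$. At most one left block has two such pieces, and as it is not a single piece, it weighs at most $\theta$. Summing over the at most $4R$ groups with a piece live at $t$ gives (b).

\paragraph{Placing the Intervals.}
It remains to prove (c). A short interval goes to $X_P$, where $P$ is the pool that contains it. For these pools $\load(X_P)=w(P)$.

Call the pools made from pieces of long intervals {\em hosts}. Add one artificial host of weight $7\gamma=\delta B$ whose hull consists of all slots. The intervals it receives will form $X_0$. We place the long intervals in hosts, phase by phase and cell by cell, keeping the load placed in each host $P$ at most $w(P)+\wmax$.

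Consider a cell $Z$. A host is {\em available} if its hull contains $Z$. For an available host $P$, let $c_P$ be $w(P)$ minus the total weight of the intervals already placed in $P$ that meet $Z$. Let $S$ be the total weight of the long intervals of earlier phases that contain $Z$.

Each of these intervals has a piece containing $Z$, so the available hosts weigh at least $S+7\gamma$. The intervals placed in hosts so far that meet $Z$ all come from earlier phases, because the cells of one phase are disjoint. So they weigh at most $S+e(Z)\le S+4\gamma$. It follows that
\[\sum_{P\text{ available}}c_P\ge3\gamma.\]
By Observation~\ref{obs:cell}, the long members of $X(Z)$ have load at most $3\gamma$. We distribute them among the available hosts by Observation~\ref{obs:split}. A host that receives any of them has load at most $(w(P)-c_P)+(c_P+\wmax)$ on $Z$, and nothing changes outside $Z$. This completes the proof of Theorem~\ref{thm:pool}.

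\section{Busy Time with Few Machines}
\label{sec:few}

We write $[A]$ for $1$ if the statement $A$ holds and for $0$ otherwise.

\begin{theorem}
\label{thm:few}
Fix an integer $K$, and suppose that a set of jobs has a schedule on $K$ machines with busy count $k^*$. Without knowing this schedule, we can compute in polynomial time a schedule of cost at most $\int\bigl(k^*+[k^*\ge2]\bigr)$.
\end{theorem}

We split time at the slots where at most one machine is busy. Add slots $0$ and $m+1$ of length zero at which no job is live. For $0\le a<b\le m+1$, take the jobs that meet $\{a,\ldots,b\}$ and clip them to this range. A {\em local schedule} for $(a,b)$ is a schedule of the clipped jobs in which all jobs live at $a$ share a machine and all jobs live at $b$ share a machine. Its cost is counted over the slots $a+1,\ldots,b$.

\begin{lemma}
\label{lem:local}
There is a polynomial time procedure that either fails or returns a local schedule for $(a,b)$. If some local schedule on $K$ machines has cost $c$, then the procedure returns one of cost at most $c+\sum_{a<t<b}\lambda_t$.
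\end{lemma}

\begin{proof}
If the clipped jobs have load more than $K$, the procedure fails. Otherwise let
\[\delta=\frac1{6K^2},\qquad C=C(\delta),\qquad\sigma=\frac1{18KC}.\]
A job is {\em pinned} if it is live at $a$ or $b$. Any other job is {\em big} if its size exceeds $\sigma$, and {\em tiny} otherwise. Apply Theorem~\ref{thm:pool} to the family $X$ of tiny jobs, with $B=K$ and $\wmax=\sigma$.

A {\em plan} assigns the pinned and big jobs to machines $1,\ldots,K$, obeying the rules for the jobs live at $a$ and at $b$. It also chooses, for every pool $P$ and machine $i$, a nonnegative integer multiple $x_{P,i}$ of $\sigma$, so that
\[w(P)-K\sigma\le\sum_ix_{P,i}\le w(P).\]
Let $c_i(t)$ be the sum of $x_{P,i}$ over the pools whose cores contain $t$. The {\em planned load} of machine $i$ at $t$ is $c_i(t)$ plus the load of its pinned and big jobs, and we require it to be at most $1$. In the cost of a plan, a machine counts as busy when its planned load is positive.

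A local schedule on $K$ machines yields a plan of no greater cost. Indeed, put each piece on the machine of its job, and let $x_{P,i}$ be the weight of the pieces of $P$ on machine $i$, rounded down to a multiple of $\sigma$. Every piece contains the core of its pool, so no planned load exceeds the actual load.

We find a cheapest plan as follows. Try the at most $K^2$ assignments of the pinned jobs, and for each one run a dynamic program over the slots from left to right. The state at $t$ records the machines of the at most $K/\sigma$ big jobs live at $t$, and the numbers $x_{P,i}$ for the at most $C$ pools whose cores contain $t$. There are constantly many states. The state determines feasibility and cost at $t$, and states at consecutive slots must agree on the jobs and pools they share. If there is no plan, the procedure fails.

Now we turn the plan into a schedule. We have $\load(X_P)\le w(P)+\sigma\le\sum_i(x_{P,i}+2\sigma)$. So Observation~\ref{obs:split} distributes $X_P$ among the machines in such a way that machine $i$ receives load at most $x_{P,i}+3\sigma$, all within $\hull(P)$. By properties (a) and (b) of Theorem~\ref{thm:pool}, the tiny jobs on machine $i$ then have load at most
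\[c_i(t)+\delta K+3C\sigma\]
at each slot $t$. Use Observation~\ref{obs:trim} to remove tiny jobs from each machine $i$ until their load is at most $c_i(t)$ everywhere. No machine now exceeds its planned load. The removed jobs and $X_0$ together have load at most
\[2K(\delta K+3C\sigma+\sigma)+\delta K+\sigma\le3\delta K^2+9KC\sigma=1.\]
We put them on one extra machine. None of them is pinned, so this machine is busy only strictly between $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Run the procedure for every pair $a<b$. Whenever it succeeds, draw an arc from $a$ to $b$ whose length is the cost of the local schedule found. Take a shortest path from $0$ to $m+1$.

The local schedules along the path combine into a schedule whose cost is the length of the path. To see this, go from left to right, and rename the machines of each local schedule so that the jobs live at its first slot keep their machine from the preceding one. A job that occurs in two consecutive local schedules is live at their common slot, so every job gets a single machine.

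To bound the length, consider the path through all slots with $k^*(t)\le1$. Between two consecutive such slots, the given schedule restricts to a local schedule on $K$ machines, and $k^*\ge2$ at every slot strictly between them. By Lemma~\ref{lem:local}, this path exists and has length at most $\int(k^*+[k^*\ge2])$.
\end{proof}

\section{Busy Time with Many Machines}
\label{sec:many}

From now on, $k$ is the busy count of a fixed optimal schedule for $J$. We fix the constants
\[\eps=10^{-4},\qquad\delta=\frac{\eps}{576},\qquad C=C(\delta),\qquad\Lambda_1=\left\lceil\frac{8(C+1)^2}{\eps\delta^2}\right\rceil.\]
Let $\Lambda\ge\Lambda_1$ be an integer. A job is {\em high} if $L(t)>\Lambda$ at all its slots, and {\em low} otherwise. Put $T=\int k\cdot[L>\Lambda]$.

\begin{theorem}
\label{thm:many}
In polynomial time we can compute a schedule of the high jobs whose cost is at most $1.499\,T$.
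\end{theorem}

Until Section~\ref{sec:final} only high jobs are scheduled, but $L$ still denotes the load of all of $J$.

\paragraph{The Linear Program.}
A {\em configuration} is a set $Q$ of high jobs of load at most $1$. Consider the program
\[\min\sum_Q\len(Q)\,y_Q\quad\text{subject to}\quad\sum_{Q\ni j}y_Q\ge1\ \text{ for all high } j,\qquad y\ge0.\]
Restricting the optimal schedule to the high jobs shows that its value is at most $T$. To solve it we use the uniform capacity case of the approximation scheme for unsplittable flow on a path.

\begin{theorem}[Grandoni, M\"omke and Wiese \cite{gmw22}]
\label{thm:ufp}
For every fixed $\eps'>0$ there is a polynomial time algorithm that, given jobs with nonnegative profits, finds a subset of load at most $1$ whose profit is within a factor $1+\eps'$ of the maximum.
\end{theorem}

The dual program has a variable $\pi_j\ge0$ for each job and the constraints $\sum_{j\in Q}\pi_j\le\len(Q)$. It suffices to impose these for configurations whose union is an interval. Given $\pi$, apply Theorem~\ref{thm:ufp} to the jobs inside each of the $O(n^2)$ intervals. This either finds a violated constraint or shows that $\pi/(1+\eps')$ is feasible. With this oracle for $\eps'=\eps/2$, the ellipsoid method with approximate separation (see \cite{j03}) gives a primal solution $y$ with polynomial support and value
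\[F=\sum_Q\len(Q)\,y_Q\le(1+\eps)T.\]
We may assume that $\sum_{Q\ni j}y_Q=1$ for every high job $j$. Indeed, a job that is covered too much can be deleted from some configurations, and at most one configuration has to be split in two for each job.

\paragraph{Patterns.}
For $i=1,\ldots,4$, a job has {\em class} $i$ if its size lies in $(\frac1{i+1},\frac1i]$, and we then set $W_j=1/i$. Jobs of size at most $1/5$ have class $5$, and for them $W_j=\frac54s_j$. An {\em A-job} has size in $(\frac12,\frac35]$, and a {\em B-job} has size in $(\frac13,\frac25]$.

We use machines of six {\em patterns}. A machine of pattern $i\le5$ accepts only jobs of class $i$. It has one {\em resource}, of which job $j$ requests the amount $W_j$. A machine of pattern $6$ accepts at most one A-job and at most one B-job at a time. It has one resource for A-jobs and one for B-jobs, and a job requests the amount $1$ of its resource. In every case the amount requested by $j$ is at most $\min\{1,3s_j\}$.

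\begin{observation}
\label{obs:fit}
Suppose that jobs are placed on $N$ machines of one pattern in order of their first slots. Job $j$ can be placed if the jobs already placed and live at its first slot request less than $N$ of its resource.
\end{observation}

\begin{proof}
On some machine they request less than $1$. For pattern $i\le4$, this machine has fewer than $i$ live jobs. For pattern $5$, it has load less than $4/5$. For pattern $6$, it has no live job of the same kind as $j$, and $\frac35+\frac25=1$. So $j$ fits at its first slot. It also fits at its later slots, because none of the jobs already placed starts after $j$.
\end{proof}

\paragraph{Windows.}
From $y$ we derive a second fractional solution that uses only these patterns. It consists of {\em windows}. A window is a weighted interval with a pattern, and it holds {\em shares} of some jobs contained in it.
\begin{itemize}
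\item For each job $j$, let $z_j=3/4$ if $j$ is an A-job, $z_j=7/8$ if it is a B-job, and $z_j=1$ otherwise. Create a window with interval $I_j$ and weight $z_jW_j$, whose pattern is the class of $j$. It holds the share $z_j$ of $j$.
\item For each configuration $Q$ with $y_Q>0$, at most two B-jobs of $Q$ are live at any slot. Split its B-jobs into two sets $Q_1,Q_2$, possibly empty, each consisting of pairwise disjoint jobs. For $r=1,2$, take the jobs of $Q_r$ together with all A-jobs of $Q$. Each maximal interval in their union becomes a window of pattern $6$ and weight $y_Q/8$. It holds the share $y_Q/8$ of each of these jobs that lies in it.
\end{itemize}
The shares of each job sum to $1$, and each window weighs at most $1$. The construction also ensures the following.
\begin{itemize}
\item[($*$)] For any window, any slot and any resource of the window's pattern, the amounts requested by the live jobs, multiplied by their shares in the window, sum to at most the weight of the window.
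\end{itemize}
Let $u(t)$ be the load of all windows at $t$. A window live at $t$ holds a share $z$ of some job $j$ live at $t$, and weighs at most $3s_jz$. Hence $u(t)\le3L(t)$. The next bound is proved in the appendix.

\begin{lemma}
\label{lem:weight}
$\int u\le\frac{79}{48}F$.
\end{lemma}

The constant is useful because it is slightly less than $\sqrt e$.

\paragraph{Pools of Windows.}
A window has {\em level} $h\ge0$ if the minimum of $L$ over its slots lies in $(2^h\Lambda,2^{h+1}\Lambda]$. Every window has a level, since it is a union of intervals of high jobs. By Observation~\ref{obs:two} and the bound $u\le3L$, the windows of level $h$ have load at most $B_h=12\cdot2^h\Lambda$.

For each level $h$ and each pattern, apply Theorem~\ref{thm:pool} to the windows of that level and pattern, with $B=B_h$ and $\wmax=1$. To accommodate $X_0$, add for each maximal interval of $\{t:L(t)>2^h\Lambda\}$ an artificial pool with this hull and with weight $\delta B_h$. Every window is now placed in a pool whose hull contains it, and the windows placed in a pool $P$ have load at most $w(P)+1$.

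Let $\eta=0.6066$, so that $\eta>e^{-1/2}$. For a pool $P$ of level $h$, put
\[\Delta_P=\frac{\delta B_h}{C+1},\qquad N_P=\bigl\lceil\eta\,(w(P)+1)+\Delta_P\bigr\rceil.\]
Algorithm~\ref{alg:many} is stated with random choices, which we remove at the end of the analysis.

\begin{algorithm}[ht]
\caption{}
\label{alg:many}
\begin{algorithmic}[1]
\STATE Select each configuration $Q$ independently with probability $y_Q/2$. Each selected configuration becomes a machine, and a job that lies in several of them stays in just one. The jobs in no selected configuration {\em survive}.
\STATE Each job independently picks a window, with probability equal to its share in that window. It thereby picks the pool in which the window is placed.
\STATE Give each pool $P$ its own $N_P$ machines of its pattern.
\FOR{each surviving job, in order of first slots}
\STATE Place the job on a machine of its pool if possible. Otherwise {\em reject} it.
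\ENDFOR
\STATE Schedule the rejected jobs by Observation~\ref{obs:crude}(b).
\end{algorithmic}
\end{algorithm}

\subsection{Approximation Ratio}

\begin{lemma}
\label{lem:poolcost}
For every outcome of the random choices, the machines of the pools cost at most $\frac{79}{48}\eta F+\eps T$.
\end{lemma}

\begin{proof}
The machines of $P$ are busy only within $\hull(P)$. Fix a slot $t$, a level $h$ and a pattern, and let $u'(t)$ be the load of the corresponding windows. None of the corresponding hulls contains $t$ unless $L(t)>2^h\Lambda$, and in that case at most $C+1$ of them do. By (\ref{eq:core}) and Theorem~\ref{thm:pool}(b), these pools, including the artificial one, weigh at most $u'(t)+2\delta B_h$. Since $N_P\le\eta w(P)+\Delta_P+2$, they have at most
\[\eta u'(t)+3\delta B_h+2(C+1)\le\eta u'(t)+4\delta B_h\]
machines, where we used $\Lambda\ge\Lambda_1$.

The sum of $B_h$ over the levels with $2^h\Lambda<L(t)$ is at most $24L(t)$, and there are six patterns. So at most $\eta u(t)+576\,\delta L(t)\,[L(t)>\Lambda]$ machines of pools are busy at $t$. Now use Lemma~\ref{lem:weight} and $L\le k$.
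\end{proof}

We turn to the rejected jobs. Let $\xi_{jP}$ indicate that job $j$ picks pool $P$, and let $S_j$ indicate that $j$ survives. Then $\E S_j=\prod_{Q\ni j}(1-y_Q/2)\le\eta$. For a pool $P$ that $j$ can pick, define
\[Y_{jP}=\sum_ia_i\,\xi_{iP}\,S_i.\]
Here $i$ ranges over the jobs other than $j$ that are live at the first slot of $j$ and use the same resource of the pattern of $P$, and $a_i$ is the amount that $i$ requests. By Observation~\ref{obs:fit}, if $j$ picks $P$ and is rejected, then $Y_{jP}\ge N_P$.

\begin{lemma}
\label{lem:var}
$\E Y_{jP}\le N_P-\Delta_P$ and $\mathrm{Var}(Y_{jP})\le\frac{\eps}{32}\Delta_P^2$.
\end{lemma}

\begin{proof}
Let $h$ be the level of $P$. Write $q_i=\E\xi_{iP}$ and $\mu=\sum_ia_iq_i$. By ($*$), $\mu$ is at most the load of the windows placed in $P$, so $\mu\le\min\{w(P)+1,B_h\}$. The first claim follows from $\E Y_{jP}\le\eta\mu$.

For $i\ne i'$ we have $\E S_i\cdot\E S_{i'}=\E[S_iS_{i'}]\prod_{Q\ni i,i'}(1-y_Q/2)$. Therefore
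\[\mathrm{Cov}(S_i,S_{i'})\le\sum_{Q\ni i,i'}y_Q/2.\]
The picks are independent of each other and of the selected configurations. Using $a_i\le1$ and $q_{i'}\le1$, we get
\[\mathrm{Var}(Y_{jP})\le\mu+\sum_ia_iq_i\sum_{Q\ni i}\frac{y_Q}2\sum_{i'\in Q}a_{i'},\]
where $i'$ has the same range as $i$. The jobs in the innermost sum belong to one configuration and are live at a common slot. As $a_{i'}\le3s_{i'}$, that sum is at most $3$. Thus $\mathrm{Var}(Y_{jP})\le\frac52\mu\le3B_h$. Finally, $B_h\ge12\Lambda_1$ gives
\[\frac{3B_h}{\Delta_P^2}=\frac{3(C+1)^2}{\delta^2B_h}\le\frac{\eps}{32}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Consider the random variable
\[\Phi=\sum_Q\len(Q)\,[Q\text{ is selected}]+32\sum_js_j\,\len(\{j\})\sum_P\xi_{jP}\,\frac{(Y_{jP}-\E Y_{jP})^2}{\Delta_P^2}.\]
If $j$ is rejected, then its sum over $P$ is at least $1$, by Lemma~\ref{lem:var}. The slots with $L>\Lambda$ have total length at most $T/\Lambda\le\eps T/8$. So Observation~\ref{obs:crude}(b) and Lemma~\ref{lem:poolcost} show that the cost of the schedule is always at most
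\[\Phi+\tfrac{79}{48}\eta F+2\eps T.\]
The variables $\xi_{jP}$ and $Y_{jP}$ are independent, and $\sum_js_j\,\len(\{j\})\le T$, the sum being over the high jobs. Hence Lemma~\ref{lem:var} gives $\E\Phi\le F/2+\eps T$. Any outcome with $\Phi\le\E\Phi$ therefore has cost at most
\[\left(\tfrac12+\tfrac{79}{48}\eta\right)(1+\eps)T+3\eps T\le(1.4984\cdot1.0001+0.0003)\,T\le1.499\,T.\]

We find such an outcome by the method of conditional expectations. The first sum in $\Phi$ is linear in the selections. The second expands into polynomially many terms, each a constant times a product of at most three variables $\xi_{iP}$ and at most two variables $S_i$. After some of the independent choices have been fixed, the expectation of such a product is a product of known probabilities. So we can fix the choices one at a time, in polynomial time, without increasing the conditional expectation of $\Phi$.
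\end{proof}

\subsection{Implication for the General Problem}
\label{sec:final}

To combine Theorems~\ref{thm:few} and~\ref{thm:many}, we first show that the low jobs have a good schedule on a bounded number of machines.

\begin{lemma}
\label{lem:low}
Let $M=8\Lambda/\eps$. The low jobs have a schedule on $K(\Lambda)=2M+8\Lambda$ machines whose busy count $k^*$ satisfies $k^*(t)\le(1+\eps)k(t)$ for all $t$, and $k^*(t)\le k(t)$ whenever $k(t)\le M$.
\end{lemma}

\begin{proof}
A {\em run} is a maximal interval during which some machine of the optimal schedule is busy. Every job lies in one run of its machine. Keep the runs that contain a slot with $k(t)\le M$. By Observation~\ref{obs:two} with unit weights, at most $2M$ kept runs are live at any slot. So we can assign these runs, with their low jobs, to $2M$ machines, giving each machine disjoint runs. At most $k(t)$ of these machines are busy at $t$.

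The remaining low jobs are live only where $k(t)>M$. The low jobs have load at most $2\Lambda$ by Observation~\ref{obs:two}, so the remaining ones fit on $8\Lambda=\eps M$ further machines by Observation~\ref{obs:crude}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\Lambda_{i+1}=(K(\Lambda_i)+1)/\eps$ for $i\ge1$. For each $i=1,\ldots,1/\eps$, split $J$ into low and high jobs with $\Lambda=\Lambda_i$. Schedule the low jobs by Theorem~\ref{thm:few} with $K=K(\Lambda_i)$, and the high jobs by Theorem~\ref{thm:many}. Return the cheapest of these $1/\eps$ schedules of $J$. All parameters are absolute constants, so the running time is polynomial.

Let $k_i^*$ be the busy count that Lemma~\ref{lem:low} provides for $\Lambda_i$. The $i$-th schedule costs at most $\int f_i$, where
\[f_i(t)=k_i^*(t)+[k_i^*(t)\ge2]+1.499\,k(t)\,[L(t)>\Lambda_i].\]
It is enough to show that, at every slot $t$, the average of $f_i(t)$ over $i$ is at most $\frac32k(t)$.

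\medskip
\noindent{\bf Case 1:} $k(t)\le\Lambda_1$.

For every $i$ we have $L(t)\le\Lambda_i$ and $k_i^*(t)\le k(t)$. Hence $f_i(t)\le k(t)+[k(t)\ge2]\le\frac32k(t)$.

\medskip
\noindent{\bf Case 2:} $k(t)>\Lambda_1$.

Since $\Lambda_1\ge1/\eps$, the first two terms of $f_i(t)$ sum to at most $(1+2\eps)k(t)$. In particular, $f_i(t)\le3k(t)$ for every $i$. If $k(t)\le\Lambda_i$, then the third term vanishes. If $k(t)\ge\Lambda_{i+1}$, then the first two terms sum to at most $K(\Lambda_i)+1\le\eps k(t)$. In both situations $f_i(t)\le(1.499+\eps)k(t)$. At most one index $i$ has $\Lambda_i<k(t)<\Lambda_{i+1}$. So the average is at most $(1.499+4\eps)k(t)<\frac32k(t)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:weight}}

Fix a slot $t$. Since $\sum_{Q\ni j}y_Q=1$ for every high job, we can write $u(t)=\sum_Qy_Q\,v_Q$. Here $v_Q$ is the sum of $z_jW_j$ over the jobs of $Q$ live at $t$, plus $1/8$ for each window of pattern $6$ that was made from $Q$ and is live at $t$. If no job of $Q$ is live at $t$, then $v_Q=0$. The lemma therefore follows once we show that $v_Q\le79/48$.

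Consider only the jobs of $Q$ that are live at $t$. Their sizes sum to at most $1$. Let $W$ be the sum of their values $W_j$, and let $b\le2$ be the number of B-jobs among them. If there is an A-job, then there is exactly one, and two windows of pattern $6$ made from $Q$ are live. Otherwise exactly $b$ such windows are live. Hence
\[v_Q=\begin{cases}
W-\frac14-\frac b{16}+\frac14=W-\frac b{16}&\text{if there is an A-job,}\\[3pt]
W-\frac b{16}+\frac b8=W+\frac b{16}&\text{otherwise.}
\end{cases}\]
We use that $W_j\le\frac54s_j$ when $s_j\le\frac14$, and that $W_j\le\frac43s_j$ when $s_j\le\frac13$.

\medskip
\noindent{\bf Case 1:} There is a job of class $1$ and a job of class $2$.

These two jobs contribute $3/2$ to $W$. The other jobs have total size $x<1/6$, and so contribute at most $\frac54x$.
\begin{itemize}
\item If the two jobs are an A-job and a B-job, then $v_Q\le\frac32+\frac5{24}-\frac1{16}=\frac{79}{48}$.
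\item If the second is a B-job and the first is not an A-job, then $x<1-\frac35-\frac13=\frac1{15}$. So $v_Q\le\frac32+\frac1{12}+\frac1{16}=\frac{79}{48}$.
\item If the second is not a B-job, then $b=0$ and $x<1-\frac12-\frac25=\frac1{10}$. So $v_Q\le\frac32+\frac18<\frac{79}{48}$.
\end{itemize}

\noindent{\bf Case 2:} There is a job of class $1$ and none of class $2$.

Here $v_Q=W$. If there is a job of class $3$, then the jobs other than these two have total size less than $1/4$, and $W\le1+\frac13+\frac5{16}=\frac{79}{48}$. Otherwise $W\le1+\frac54\cdot\frac12<\frac{79}{48}$.

\medskip
\noindent{\bf Case 3:} There is no job of class $1$.

Let $c\le2$ be the number of jobs of class $2$, so that $b\le c$. Then
\[v_Q\le\frac{9c}{16}+\frac43\Bigl(1-\frac c3\Bigr)\le\frac98+\frac49<\frac{79}{48}.\]
This covers all cases and proves the lemma. \qed

\end{document}
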